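\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\NK}{\mathbf{S}^3\times\mathbf{S}^3}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\slc}{\mathfrak{sl}_2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[On closed almost complex surfaces of $\mathbf{S}^3\times\mathbf{S}^3$]
{On closed almost complex surfaces of the homogeneous nearly K\"ahler $\mathbf{S}^3\times\mathbf{S}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
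We prove that the homogeneous NK (nearly K\"ahler) manifold $\NK$ contains a closed embedded almost complex surface of every sufficiently large genus. More precisely, for each $k\ge2$ and all large $l$ we construct such a surface of genus $(k-1)(l-1)$, and we determine its asymptotic area and its limit as $l\to\infty$. It follows that the number of non-congruent examples of a given genus is unbounded, and that the $G_2$-cone over $\NK$ contains associative cones with embedded links of every sufficiently large genus.
\end{abstract}

\maketitle

%========================================
\section{Introduction}\label{sect:1}

Let $\bar M$ be an almost Hermitian manifold with almost complex structure $J$. A surface in $\bar M$ whose tangent planes are $J$-invariant is called an {\it almost complex surface}, or a pseudoholomorphic curve. If $\bar M$ is a strict nearly K\"ahler (NK) six-manifold, these surfaces are minimal, and they are the links of the associative cones in the $G_2$-cone over $\bar M$. They also matter for the theory of hypersurfaces: by Berndt-Bolton-Woodward \cite{BBW}, the Hopf hypersurfaces of $\mathbf S^6$ are open parts of geodesic spheres or of tubes around them.

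According to Butruille \cite{But}, the simply connected homogeneous strict NK six-manifolds are $\mathbf S^6$, $\CP^3$, the flag manifold $SU(3)/T^2$ and $\NK$. In three of them, closed almost complex surfaces of higher genus can be produced from algebraic curves by twistor methods; see Bryant \cite{Br1} for $\mathbf S^6$, and \cite{Br2,ES,Xu} for $\CP^3$ and the flag manifold. No such construction is known for $\NK$.

The submanifold geometry of the homogeneous NK $\NK$ has been developed since the work of Bolton-Dillen-Dioos-Vrancken \cite{BDDV}, and it consists largely of rigidity theorems. For hypersurfaces we refer to Hu-Yao \cite{HY} and Anarella-D'haene \cite{AD}, and for a survey to \cite{An}. There are no almost complex submanifolds of dimension four \cite{PS}. As for almost complex surfaces, it is shown in \cite{BDDV} that a totally geodesic one is part of a round sphere or of a flat torus, and that every almost complex two-sphere is totally geodesic. The flat ones are classified in \cite{DLMV}, and further rigidity results are proved in \cite{HZ}. These results leave open the basic existence question: {\it does $\NK$ contain closed almost complex surfaces of higher genus?} To our knowledge, no example of genus at least two was known, even among immersed surfaces.

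Our main result answers this question.

\begin{theorem}\label{thm:1.1}
For every sufficiently large integer $\mathrm{g}$, the homogeneous NK $\NK$ contains a closed connected embedded almost complex surface of genus $\mathrm{g}$.
\end{theorem}

This is the case $k=2$ of the following more precise statement.

\begin{theorem}\label{thm:1.2}
Let $k\ge2$. For every sufficiently large integer $l$ there are a number $r\in(0,1)$ and an almost complex embedding $f:M_{k,l}\to\NK$ of the compact Riemann surface
\begin{equation}\label{eqn:1.1}
M_{k,l}:\quad u^l=\frac{z^k-r^k}{1-r^kz^k},
\end{equation}
whose genus is $(k-1)(l-1)$. The image is invariant under a group of $2kl$ isometries preserving $J$. Moreover, as $l\to\infty$:
\begin{enumerate}
\item[(1)] $r\to(\sqrt3-1)/\sqrt2$ and $\operatorname{Area}(f(M_{k,l}))/l\to6\pi$;
\item[(2)] $f(M_{k,l})$ converges in the Hausdorff distance to the union of an embedded $\mathbf S^1\times\mathbf S^2$, swept out by totally geodesic spheres, and $2k$ disjoint totally geodesic spherical caps attached to it along their boundaries.
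\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:1.1}
The number of congruence classes of closed embedded almost complex surfaces of genus $\mathrm g$ in $\NK$ is not bounded independently of $\mathrm g$. The $G_2$-cone over $\NK$ contains associative cones whose links are connected embedded surfaces of any sufficiently large genus.
\end{corollary}

\begin{remark}\label{rem:1.1}
Geometrically, $f(M_{k,l})$ consists of $l$ almost round spheres, equally spaced along the orbits of a circle action. They are joined to one another and to the $2k$ caps through $2k$ spiral necks. The genus is that of Lawson's minimal surface $\xi_{k-1,l-1}\subset\mathbf S^3$ \cite{La}. Our proof gives no explicit lower bound for $l$, so the question remains open for small genus.
\end{remark}

\begin{remark}\label{rem:1.2}
We use the loop group method of Dorfmeister-Pedit-Wu \cite{DPW}. Its relevance to almost complex surfaces of $3$-symmetric spaces is known \cite{BP}; see also \cite{DVV} for the relation with harmonic maps into $\mathbf S^3$. The idea of solving a monodromy problem by the implicit function theorem near a round sphere is due to Traizet \cite{Tr}. The use of symmetric Fuchsian systems whose local exponent is the reciprocal of a large integer comes from the work of Heller-Heller-Traizet \cite{HHT1,HHT2} on minimal and constant mean curvature surfaces in $\mathbf S^3$. Those surfaces require closing conditions at two values of the spectral parameter, whereas here three are required. The new ingredients are the limit configuration of Section \ref{sect:3} and the ansatz \eqref{eqn:4.4}, which reduces the whole closing problem to one real equation.
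\end{remark}

%========================================
\section{Preliminaries}\label{sect:2}

\subsection{The homogeneous NK structure on $\NK$}\label{sect:2.1}~

We identify $\mathbf S^3$ with $SU(2)$ and write a tangent vector at $(p,q)$ as $(p\alpha,q\beta)$, where $\alpha,\beta\in\mathfrak{su}(2)$. With $|\alpha|^2=\det\alpha$, the NK structure of \cite{BDDV} is
\begin{equation}\label{eqn:2.1}
\begin{gathered}
J(p\alpha,q\beta)=\tfrac1{\sqrt3}\big(p(2\beta-\alpha),\,q(\beta-2\alpha)\big),\\
\|(p\alpha,q\beta)\|^2=\tfrac23\big(|\alpha|^2+|\beta|^2+|\alpha-\beta|^2\big).
\end{gathered}
\end{equation}
Hence a smooth map $f=(p,q)$ from a Riemann surface is almost complex if and only if
\begin{equation}\label{eqn:2.2}
(q^{-1}dq)^{1,0}=e^{i\pi/3}(p^{-1}dp)^{1,0}.
\end{equation}
For $F_1,F_2,F_3\in SU(2)$ we put $[F_j]_j:=(F_1F_3^{-1},F_2F_3^{-1})$. This identifies $\NK$ with the quotient of $SU(2)^3$ by the diagonal right action. Left multiplication by a triple in $SU(2)^3$ is an isometry preserving $J$, and the triple $(-1,-1,-1)$ acts trivially.

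\subsection{Almost complex surfaces and loop groups}\label{sect:2.2}~

Let $\W$ be the Banach algebra of complex functions of Sobolev class $H^1$ on the circle $|\lambda|=1$. Let $\W^+$ be the subalgebra of functions without negative Fourier modes. Put $\Lambda=SL_2(\W)$ and $\Lambda^+=SL_2(\W^+)$, and let $\Lambda_u\subset\Lambda$ consist of the loops with values in $SU(2)$. For a matrix loop $Y$, the loop $Y^*$ is its pointwise adjoint.

We use the Iwasawa decomposition \cite{PrS,DPW}: every $\Theta\in\Lambda$ is uniquely a product $\Theta=FB$, where $F\in\Lambda_u$, $B\in\Lambda^+$, and $B(0)$ is upper triangular with positive diagonal; the factors depend smoothly on $\Theta$. Without the condition on $B(0)$, the loop $F$ is unique up to a constant right factor in $SU(2)$. Set
$$
\omega=e^{2\pi i/3},\qquad \lambda_j=\omega^{-j}\quad(j=1,2,3),\qquad
\Sy(\Theta):=[F(\lambda_j)]_j .
$$
Then $\Sy:\Lambda\to\NK$ is smooth. If $v\in\Lambda_u$ acts on $\NK$ through the triple $(v(\lambda_j))_j$, then
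\begin{equation}\label{eqn:2.3}
\Sy(v\Theta B)=v\cdot\Sy(\Theta),\qquad v\in\Lambda_u,\ B\in\Lambda^+.
\end{equation}

\begin{lemma}\label{lemma:2.1}
Let $\Theta$ be a holomorphic map from a Riemann surface into $\Lambda$ such that the entries of $\eta=\Theta^{-1}d\Theta$ take values in $\lambda^{-1}\W^+$. Then $\Sy(\Theta)$ is almost complex.
\end{lemma}
\begin{proof}
From $F^{-1}dF=B\eta B^{-1}-dB\,B^{-1}$ we see that $F^{-1}dF$ has no modes below $\lambda^{-1}$, and that its $\lambda^{-1}$-coefficient $\Phi$ is of type $(1,0)$. As $F$ is unitary, $F^{-1}dF=\lambda^{-1}\Phi+A-\lambda\Phi^*$ with $A$ independent of $\lambda$. Writing $F_3=F(\lambda_3)$, we obtain
$$
(p^{-1}dp)^{1,0}=(\omega-1)F_3\Phi F_3^{-1},\qquad
(q^{-1}dq)^{1,0}=(\omega^2-1)F_3\Phi F_3^{-1}.
$$
Since $1+\omega=e^{i\pi/3}$, this gives \eqref{eqn:2.2}.
\end{proof}

\subsection{A totally geodesic sphere and a circle action}\label{sect:2.3}~

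Put $\sigma=\diag(1,-1)$ and $\mathsf d=\diag(\lambda^{1/2},\lambda^{-1/2})$. Conjugation by $\mathsf d$ is well defined on loops. As values of $\mathsf d$ at the points $\lambda_j$ we take
$$
\mathsf d_1=e^{-i\pi\sigma/3},\qquad \mathsf d_2=e^{i\pi\sigma/3},\qquad \mathsf d_3=1.
$$
We identify $z\in\CP^1$ with the line spanned by $(z,1)^T$. A {\it frame at $z$} is a matrix $L\in SL_2(\mathbb C)$ whose second column spans this line, for instance
$$
n(z)=\mat1z01 .
$$
Two frames at $z$ differ by a lower triangular right factor $L'$, and $\mathsf d^{-1}L'\mathsf d\in\Lambda^+$. Therefore
\begin{equation}\label{eqn:2.4}
f_0:\CP^1\to\NK,\qquad f_0(z):=\Sy(\mathsf d^{-1}L\mathsf d),
\end{equation}
does not depend on the frame. Taking $L=n(z)$ in Lemma \ref{lemma:2.1} shows that $f_0$ is almost complex. Taking $L$ unitary gives $f_0(z)=[\mathsf d_j^{-1}L\mathsf d_j]_j$. For $A\in SU(2)$, the isometry $\iota_A:=(\mathsf d_j^{-1}A\mathsf d_j)_j$ satisfies $\iota_Af_0(z)=f_0(A\cdot z)$.

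Define $\chi:\NK\to SU(2)$ by $\chi([F_j]_j)=\mathsf d_1F_1F_2^{-1}\mathsf d_2^{-1}$. Then
\begin{equation}\label{eqn:2.5}
\chi\circ\iota_A=A\chi A^{-1},\qquad \chi(f_0(z))=Le^{-2\pi i\sigma/3}L^{-1}\quad(L\text{ unitary}).
\end{equation}
So $\chi\circ f_0$, and hence $f_0$, is an embedding. Each of $p$, $q$ and $pq^{-1}$ maps $f_0(\CP^1)$ onto a round sphere of radius $\sqrt3/2$. By \eqref{eqn:2.1}, the area of $f_0$ is $6\pi$. This is the totally geodesic sphere of \cite{BDDV}.

Throughout the paper we fix the signs
$$
(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(-1,-1,1),
$$
and we consider two actions of the circle $\mathbf S^1=\mathbb R/2\pi\mathbb Z$:
$$
\rho(\theta)=(e^{i\theta\varepsilon_j\sigma/2})_j,\qquad \rho_0(\theta)=(e^{i\theta\sigma/2})_j .
$$
Note that $\rho_0(\theta)f_0(z)=f_0(e^{i\theta}z)$.

\begin{lemma}\label{lemma:2.2}
The map $(\theta,z)\mapsto\rho(\theta)f_0(z)$ embeds $\mathbf S^1\times\CP^1$ in $\NK$.
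\end{lemma}
\begin{proof}
Suppose $\rho(\theta)f_0(z)=f_0(z')$. The isometry $\rho(\theta)$ conjugates $\chi$ by $e^{-i\theta\sigma/2}$, so \eqref{eqn:2.5} gives $z'=e^{-i\theta}z$. Thus $\rho_0(\theta)\rho(\theta)=(1,1,e^{i\theta\sigma})$ fixes $f_0(z)$. But $\theta\mapsto(1,1,e^{i\theta\sigma})$ is a free circle action. Hence $\theta=0$ and $z=z'$. The same argument, applied to tangent vectors, shows that the differential is injective.
\end{proof}

%========================================
\section{Examples of spherical caps in $\NK$}\label{sect:3}

In this section we describe the limit configuration of Theorem \ref{thm:1.2}. For $0<\varphi<\pi/2$ put
$$
r=\tan\tfrac\varphi2,\qquad
U=\mat{\cos\frac\varphi2}{\sin\frac\varphi2}{-\sin\frac\varphi2}{\cos\frac\varphi2}.
$$
Then $U$ is a unitary frame at $r$, and
\begin{equation}\label{eqn:3.1}
U^{-1}\sigma U=\mat{\cos\varphi}{\sin\varphi}{\sin\varphi}{-\cos\varphi}.
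\end{equation}
Let $\varphi_0=\arccos(1/\sqrt3)$, and let $r_0=(\sqrt3-1)/\sqrt2$ and $U_0$ be the corresponding values of $r$ and $U$. Define
$$
S=\tfrac1{\sqrt3}\mat1{-\sqrt2}{-\sqrt2}{-1},\qquad
V=\tfrac1{\sqrt3}\mat1{-\sqrt2}{\sqrt2}1,\qquad E_0=\mathsf d^{-1}U_0\mathsf d,
$$
and
\begin{equation}\label{eqn:3.2}
Y_0:=V\mathsf d^{-1}S\mathsf dV^{-1}
=\tfrac1{3\sqrt3}\mat{2\lambda^{-1}-1+2\lambda}{\sqrt2(-\lambda^{-1}+2+2\lambda)}
{\sqrt2(2\lambda^{-1}+2-\lambda)}{-2\lambda^{-1}+1-2\lambda}.
\end{equation}
We have $Y_0^*=Y_0$ and $Y_0^2=1$. Evaluating \eqref{eqn:3.2} at $\lambda_j$ and using \eqref{eqn:3.1}, we find
\begin{equation}\label{eqn:3.3}
(E_0Y_0E_0^{-1})(\lambda_j)=\varepsilon_j\sigma .
\end{equation}

For $w\ne0$ the loop $w^{Y_0/2}$ is defined up to sign, so that we may put
\begin{equation}\label{eqn:3.4}
\kappa(w):=\Sy(E_0w^{Y_0/2})=E_0V\cdot\Sy(\mathsf d^{-1}w^{S/2}\mathsf d).
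\end{equation}
Let $e_\pm=\frac12(1\pm S)(0,1)^T$. These vectors are orthogonal, and $|e_\pm|^2=\frac12(1\mp1/\sqrt3)$. The second column of $w^{S/2}$ is proportional to $e_-+we_+$. Thus $\kappa$ is the composition of a M\"obius transformation, the map $f_0$, and the isometry $E_0V$. In particular it extends to an almost complex embedding of $\CP^1$. By \eqref{eqn:2.3} and \eqref{eqn:3.3},
\begin{equation}\label{eqn:3.5}
\kappa(e^{i\theta}w)=\rho(\theta)\kappa(w),\qquad \kappa(1)=f_0(r_0).
\end{equation}

From now on we fix $k\ge2$. Let $\Gamma\subset SU(2)/\{\pm1\}$ be the dihedral group of order $2k$ generated by $z\mapsto e^{2\pi i/k}z$ and $z\mapsto1/z$. Its elements are represented by diagonal or antidiagonal matrices. We define the caps
$$
\mathcal C_g:=\iota_g\,\kappa(\{|w|\le1\}),\qquad g\in\Gamma.
$$

\begin{lemma}\label{lemma:3.1}
The $2k$ caps $\mathcal C_g$ are pairwise disjoint. The cap $\mathcal C_g$ meets $\rho(\mathbf S^1)f_0(\CP^1)$ exactly in its boundary circle $\rho(\mathbf S^1)f_0(g\cdot r_0)$.
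\end{lemma}
\begin{proof}
We regard the traceless Hermitian matrices as $\mathbb R^3$, with $\langle A,B\rangle=\frac12\operatorname{tr}AB$. To a point $[F_j]_j$ we assign the unit vectors $u_j=\varepsilon_jF_j^{-1}\sigma F_j$, which are defined up to a common rotation. They are unchanged by $\rho$ and $\rho_0$. For antidiagonal $g$, the isometry $\iota_g$ replaces each $u_j$ by $-u_j$.

If $u$ is a unit vector and $x=\langle u,\sigma\rangle$, the three vectors $\mathsf d_j^{-1}u\mathsf d_j$ are obtained from $u$ by rotations through multiples of $2\pi/3$ about $\sigma$. Their mutual inner products are $(3x^2-1)/2$, and their determinant is a fixed nonzero multiple of $x(1-x^2)$.

On $f_0(\CP^1)$ the vectors $\varepsilon_ju_j$ form such a triple. Therefore $\langle u_1,u_2\rangle=-\langle u_1,u_3\rangle$ on $\rho(\mathbf S^1)f_0(\CP^1)$. On the other hand, let $L$ be a unitary frame at the line $\mathbb C(e_-+we_+)$. By \eqref{eqn:3.2}--\eqref{eqn:3.4},
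\begin{equation}\label{eqn:3.6}
\kappa(w)=[\mathsf d_j^{-1}U_0\mathsf d_jV\mathsf d_j^{-1}L\mathsf d_j]_j,\qquad
u_j=\mathsf d_j^{-1}L^{-1}SL\mathsf d_j .
\end{equation}
So at $\kappa(w)$ the $u_j$ themselves form such a triple, with
$$
x=\frac{|e_-|^2-|w|^2|e_+|^2}{|e_-|^2+|w|^2|e_+|^2}.
$$
As $|w|$ goes from $0$ to $1$, this number decreases strictly from $1$ to $1/\sqrt3$. Hence $\langle u_1,u_2\rangle=\langle u_1,u_3\rangle>0$ in the interior of each cap. Together with \eqref{eqn:3.5}, this proves the second assertion.

For the first one, suppose $\iota_g\kappa(w)=\kappa(w')$ with $|w|,|w'|\le1$. The inner products give $|w|=|w'|$. We show that $g$ is the identity of $\Gamma$.

\vskip 1mm
{\bf (i) $g$ is diagonal.} Then $\iota_g=\rho_0(\theta)$ for some $\theta$. By \eqref{eqn:3.5}, some $\rho_0(\theta)\rho(\theta')$ fixes $\kappa(w)$. This means that $\exp(\frac i2(\theta'+\varepsilon_j\theta)u_j)$ is independent of $j$. If $w=0$, the $u_j$ coincide. If $w\ne0$, they are pairwise independent, and the common value is $\pm1$. In both cases, comparing $j=1$ with $j=3$ gives $e^{i\theta}=1$.

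\vskip 1mm
{\bf (ii) $g$ is antidiagonal.} Then $\iota_g$ reverses the sign of $\det(u_1,u_2,u_3)$, which forces $w=w'=0$. At $\kappa(0)$ we have $u_1=u_2$, so $\chi_0:=\chi(\kappa(0))$ is diagonal. By \eqref{eqn:2.5}, $\chi_0=g\chi_0g^{-1}=\chi_0^{-1}$, that is, $\chi_0=\pm1$. Since $L\sigma L^{-1}=S$ at $w=0$, formula \eqref{eqn:3.6} gives
$$
\chi_0=U_0\mathsf d_1V\big(\mathsf d_1^{-1}e^{-2\pi iS/3}\mathsf d_2\big)V^{-1}\mathsf d_2^{-1}U_0^{-1}.
$$
The matrix in parentheses is therefore conjugate to $\pm\mathsf d_1^{-1}\mathsf d_2=\pm e^{2\pi i\sigma/3}$, whose trace is $\mp1$. But its trace equals
$$
\operatorname{tr}\big(e^{2\pi i\sigma/3}e^{-2\pi iS/3}\big)=\tfrac12+\tfrac32\langle\sigma,S\rangle=\tfrac{1+\sqrt3}2 .
$$
So this case does not occur.
\end{proof}

%========================================
\section{The monodromy problem}\label{sect:4}

\subsection{Fuchsian systems with dihedral symmetry}\label{sect:4.1}~

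Let $\varphi$ be close to $\varphi_0$, let $t\in\mathbb R$ and $X\in\slc(\mathbb C)$. On $\Omega=\CP^1\setminus\Gamma\cdot r$ we consider the one-form
\begin{equation}\label{eqn:4.1}
\xi=t\sum_{g\in\Gamma}gXg^{-1}\frac{dz}{z-g\cdot r}.
\end{equation}
Because $k\ge2$, the group $\Gamma$ fixes no nonzero vector of $\slc(\mathbb C)$. Hence $\sum_g gXg^{-1}=0$, and $\xi$ is regular at $\infty$. Comparing residues, we get $g^*\xi=g\xi g^{-1}$.

Let $\Psi$ be the solution of $d\Psi=\Psi\xi$ on the universal cover $\tilde\Omega$ that equals $1$ at a base point over $z=0$. Let $\tilde\Gamma$ be the group of all lifts to $\tilde\Omega$ of elements of $\Gamma$. If $\gamma\in\tilde\Gamma$ lies over $g$, then
\begin{equation}\label{eqn:4.2}
\Psi\circ\gamma=R(\gamma)\Psi g^{-1}
\end{equation}
with a constant $R(\gamma)\in SL_2(\mathbb C)$. Like $g$, it is defined up to sign, and $R$ is a homomorphism modulo signs.

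The quotient $\Omega/\Gamma$ is a disc with cone points of orders $k,2,2$. Thus $\tilde\Gamma$ is generated by three elements $\gamma_0,\gamma_1,\gamma_2$ with the following properties:
\begin{itemize}
\item $\gamma_0$ fixes a point $m_0$ over $0$ or $\infty$;
\item $\gamma_1$ and $\gamma_2$ fix points $m_1$ and $m_2$ over the unit circle;
\item $\gamma_0\gamma_1\gamma_2$ is the deck transformation of a simple positive loop around $r$.
\end{itemize}
Choose matrices $g_i\in SU(2)$ representing their images in $\Gamma$. Then $g_0$ is diagonal and $\epsilon:=g_0g_1g_2=\pm1$. By \eqref{eqn:4.2},
\begin{equation}\label{eqn:4.3}
R_i:=R(\gamma_i)=\Psi(m_i)g_i\Psi(m_i)^{-1},\qquad R_0R_1R_2=\epsilon\mathcal M,
\end{equation}
where $\mathcal M$ is the monodromy of $\Psi$ along that loop.

\begin{lemma}\label{lemma:4.1}
Let $X$ vary in a fixed ball and $(t,\varphi)$ in a small neighbourhood of $(0,\varphi_0)$. There are smooth functions $C(t,\varphi,X)\in SL_2(\mathbb C)$ and $y(t,\varphi,X)\in\slc(\mathbb C)$, with $C=1$ and $y=X$ at $t=0$, such that:
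\begin{enumerate}
\item[(1)] $\det y=\det X$.
\item[(2)] If $y$ is Hermitian, then all $CR(\gamma)C^{-1}$ are unitary. Conversely, if $t\neq0$ and all $C'R(\gamma)C'^{-1}$ are unitary for some $C'$ close to $1$, then $y$ is Hermitian.
\item[(3)] If $X=\pm\sigma$, then $y$ is Hermitian and $C^*C$ is diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the product of the conjugacy classes of $g_0,g_1,g_2$ in $SL_2(\mathbb C)$. It is a complex manifold of dimension six. Consider the multiplication map $\mathcal R\to SL_2(\mathbb C)$ at $(g_0,g_1,g_2)$. A vector orthogonal to the image of its differential is fixed by all $g_i$, so the differential is onto. Its kernel has dimension three. As $\epsilon$ is central, the kernel is the tangent space to the orbit under simultaneous conjugation. The same holds for the conjugacy classes in $SU(2)$.

We may therefore choose a real analytic map $Z\mapsto\varsigma(Z)\in\mathcal R\cap SU(2)^3$, defined near $0\in\mathfrak{su}(2)$, such that $\varsigma(0)=(g_0,g_1,g_2)$ and the product of the entries of $\varsigma(Z)$ is $\epsilon e^Z$. Extend it holomorphically. Then
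$$
(C,Z)\longmapsto C^{-1}\varsigma(Z)C
$$
is a local biholomorphism at $(1,0)$. It restricts to a local diffeomorphism from $SU(2)\times\mathfrak{su}(2)$ to $\mathcal R\cap SU(2)^3$.

Write $(R_0,R_1,R_2)=C^{-1}\varsigma(Z)C$. At $t=0$ we have $C=1$ and $Z=0$, so $Z=2\pi it\,y$ with $y$ smooth. By \eqref{eqn:4.3}, $e^Z=C\mathcal MC^{-1}$. Now $\mathcal M=1+2\pi itX+O(t^2)$, and $\mathcal M$ is conjugate to $e^{2\pi itX}$ because the singularity is non-resonant for small $t$. This gives $y=X$ at $t=0$, and (1).

The first part of (2) is clear. For the converse, write the unitary triple $(C'R_iC'^{-1})_i$ as $v^{-1}\varsigma(Z')v$ with $v\in SU(2)$ and $Z'\in\mathfrak{su}(2)$. By uniqueness, $Z=Z'$.

Finally let $X=\pm\sigma$, and denote by $h(z)$ the right hand side of \eqref{eqn:1.1}. Then $\xi=tX\,dh/h$ and $\Psi=\exp\big(tX\log(h/h(0))\big)$. Put $C'=\exp(tX\log r^k)$. The matrix $C'\Psi$ is diagonal, and it is unitary over the unit circle, where $|h|=1$. By \eqref{eqn:4.3}, all $C'R_iC'^{-1}$ are unitary. Hence $y$ is Hermitian. Here $\mathcal M=e^{2\pi itX}$, so $y=CXC^{-1}$, and it follows that $C^*C$ commutes with $\sigma$.
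\end{proof}

\subsection{Solution of the closing conditions}\label{sect:4.2}~

We now let $X$ depend on $\lambda$. Given a matrix $Y$ with entries $a,b,c\in\lambda^{-1}\W^+$, we put, for small $t$,
\begin{equation}\label{eqn:4.4}
Y=\mat abc{-a},\qquad \mu=\lambda(1+2kta),\qquad
X=U\mat{a}{\mu b}{\mu^{-1}c}{-a}U^{-1}.
\end{equation}
Note that $\mu$ belongs to $\W^+$ and is invertible in $\W$. The reason for this choice of $\mu$ will appear in Lemma \ref{lemma:5.1}. With $D=\mathsf d\,(1+2kta)^{\sigma/2}$, which is $\diag(\mu^{1/2},\mu^{-1/2})$, we have $X=UDYD^{-1}U^{-1}$.

We apply the functions $C$ and $y$ of Lemma \ref{lemma:4.1} pointwise in $\lambda$, taking the ball large enough. Composition with a smooth function defines a smooth map on $H^1$-loops, so the resulting loops depend smoothly on $(t,\varphi,Y)$.

\begin{proposition}\label{prop:4.1}
There is a smooth curve $t\mapsto(\varphi(t),Y_t)$, defined for small $|t|$ and starting at $(\varphi_0,Y_0)$, such that the entries of $Y_t$ lie in $\lambda^{-1}\W^+$ and
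$$
X(\lambda_j)=\varepsilon_j\sigma\quad(j=1,2,3),\qquad y^*=y,\qquad Y_t^2=1.
$$
\end{proposition}
\begin{proof}
We impose the three conditions one after the other.

\vskip 1mm
{\bf Step 1. The values at $\lambda_j$.} Put $\mu_j=\lambda_j(1+2kt\varepsilon_j\cos\varphi)$. By \eqref{eqn:3.1}, the first condition is equivalent to
$$
a(\lambda_j)=\varepsilon_j\cos\varphi,\qquad
b(\lambda_j)=\varepsilon_j\mu_j^{-1}\sin\varphi,\qquad
c(\lambda_j)=\varepsilon_j\mu_j\sin\varphi .
$$
There is a unique solution $\hat Y(t,\varphi)$ whose entries lie in ${\rm Span}\{\lambda^{-1},1,\lambda\}$. The general solution is $Y=\hat Y(t,\varphi)+Z$. Here $Z$ ranges over the Banach space $\mathcal V$ of traceless matrices with entries in $\lambda^{-1}\W^+$ that vanish at $\lambda_1,\lambda_2,\lambda_3$. At $t=0$, the entries of $\hat Y$ are
\begin{equation}\label{eqn:4.5}
\begin{gathered}
a=\tfrac{\cos\varphi}3(2\lambda^{-1}-1+2\lambda),\\
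b=\tfrac{\sin\varphi}3(-\lambda^{-1}+2+2\lambda),\qquad
c=\tfrac{\sin\varphi}3(2\lambda^{-1}+2-\lambda).
\end{gathered}
\end{equation}
So $\hat Y(0,\varphi)$ is Hermitian, and $\hat Y(0,\varphi_0)=Y_0$.

\vskip 1mm
{\bf Step 2. The unitarity condition.} Let $\mathcal U$ be the real Banach space of $\mathfrak{su}(2)$-valued $H^1$-loops vanishing at the three points $\lambda_j$. By Lemma \ref{lemma:4.1}(3), the smooth map $(t,\varphi,Z)\mapsto y-y^*$ takes its values in $\mathcal U$. At $t=0$ it is
$$
Z\longmapsto U\mathsf d\,(Z-Z^*)\,\mathsf d^{-1}U^{-1}.
$$
We claim that this is an isomorphism from $\mathcal V$ onto $\mathcal U$. Conjugation by $U\mathsf d$ preserves $\mathcal U$, so it suffices to consider $Z\mapsto Z-Z^*$.

If $Z=Z^*$, then $Z$ has only the modes $\lambda^{-1},1,\lambda$. Since it vanishes at three points, $Z=0$. Next let $T=\sum T_m\lambda^m\in\mathcal U$. The loop $Z'=\frac12T_0+\sum_{m>0}T_m\lambda^m$ satisfies $Z'-Z'^*=T$, and its values at the $\lambda_j$ are Hermitian. Subtract the Laurent polynomial with modes $\lambda^{-1},1,\lambda$ which has the same three values. This polynomial is Hermitian, so we obtain a preimage of $T$ in $\mathcal V$. The claim follows.

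By the implicit function theorem, for $(t,\varphi)$ near $(0,\varphi_0)$ there is a unique small $Z=Z(t,\varphi)$ with $y^*=y$. It is smooth in $(t,\varphi)$, and $Z(0,\varphi)=0$.\vskip 1mm
{\bf Step 3. A reflection symmetry.} For a loop $Y$ let $\check Y(\lambda)=\overline{Y(\bar\lambda)}$, where the bar is entrywise conjugation. This operation preserves $\mathcal V$ and its norm. It fixes $\hat Y(t,\varphi)$, because $\varepsilon_1=\varepsilon_2$ and $\lambda_2=\bar\lambda_1$.

Since $U$ is real, replacing $Y$ by $\check Y$ replaces $X$ by $\check X$. Since $r$ is real and $\Gamma$ is stable under complex conjugation, it replaces $\Psi(z,\lambda)$ by $\overline{\Psi(\bar z,\bar\lambda)}$. If $C$ makes the matrices $R(\gamma)$ of the first system unitary, then $\check C$ does the same for the second. By Lemma \ref{lemma:4.1}(2) and the uniqueness in Step 2, $\check Z(t,\varphi)=Z(t,\varphi)$. Thus all Fourier coefficients of $Y=\hat Y(t,\varphi)+Z(t,\varphi)$ are real matrices.

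\vskip 1mm
{\bf Step 4. The eigenvalues.} Put $K=a^2+bc$, so that $Y^2=K$. By Lemma \ref{lemma:4.1}(1), $K=-\det X=-\det y$, which is real on the unit circle. On the other hand $K\in\lambda^{-2}\W^+$. Therefore
$$
K=\sum_{m=-2}^2K_m\lambda^m,\qquad K_{-m}=\overline{K_m},
$$
and by Step 3 the functions $K_m(t,\varphi)$ are real. From \eqref{eqn:4.5},
$$
K_{-2}(0,\varphi)=\tfrac29(2\cos^2\varphi-\sin^2\varphi).
$$
This has a simple zero at $\varphi_0$. So there is a smooth function $\varphi(t)$ with $\varphi(0)=\varphi_0$ and $K_{-2}(t,\varphi(t))=0$. Along this curve $K$ has only the modes $\lambda^{-1},1,\lambda$. As $K(\lambda_j)=1$ for $j=1,2,3$, we conclude that $K=1$.
\end{proof}

%========================================
\section{The proof of Theorem \ref{thm:1.2}}\label{sect:5}

In this section $\varphi$, $Y$, and hence $r,U,X,D,\Psi,C$, are those given by Proposition \ref{prop:4.1}.

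\subsection{Construction of the surface}\label{sect:5.1}~

By Lemma \ref{lemma:4.1}(3), the polar decomposition of $C(\lambda_j)$ is a unitary matrix $v_j$ times a diagonal matrix. Let $v\in\Lambda_u$ be the exponential of the $\mathfrak{su}(2)$-valued Laurent polynomial with modes $\lambda^{-1},1,\lambda$ whose values at $\lambda_j$ are $\log v_j$. Put $\hat\Psi=v^{-1}C\Psi$. It depends smoothly on $t$ and equals $1$ at $t=0$. By Lemma \ref{lemma:4.1}(2),
$$
\hat\Psi\circ\gamma=\hat R(\gamma)\hat\Psi g^{-1},\qquad \hat R(\gamma)\in\Lambda_u .
$$
At $\lambda_j$, the matrix $\hat\Psi$ is a constant diagonal multiple of $\exp(t\varepsilon_j\sigma\log h)$. So if $\gamma\in\pi_1(\Omega)$, and $\nu(\gamma)$ is the winding number of $h$ along $\gamma$, then
\begin{equation}\label{eqn:5.1}
\hat R(\gamma)(\lambda_j)=e^{2\pi it\nu(\gamma)\varepsilon_j\sigma}.
\end{equation}

For a frame $L$ at $z$, define
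\begin{equation}\label{eqn:5.2}
\Theta=\mathsf d^{-1}\hat\Psi LD\in\Lambda,\qquad f_t=\Sy(\Theta).
\end{equation}
If $L'$ is lower triangular, then $D^{-1}L'D\in\Lambda^+$, because $\mu\in\W^+$. Hence $f_t$ does not depend on the frame and is a smooth map on all of $\tilde\Omega$. It depends smoothly on $t$, and for $t=0$ it is the sphere \eqref{eqn:2.4}. Using the frame $gL$ at $g\cdot z$, we get
\begin{equation}\label{eqn:5.3}
f_t\circ\gamma=\big(\mathsf d^{-1}\hat R(\gamma)\mathsf d\big)\cdot f_t,\qquad\gamma\in\tilde\Gamma .
\end{equation}
For fixed $\gamma$, the isometry on the right tends to $\iota_g$ as $t\to0$. For $\gamma\in\pi_1(\Omega)$ it equals $\rho(4\pi t\nu(\gamma))$, by \eqref{eqn:5.1}.

\begin{lemma}\label{lemma:5.1}
The map $f_t$ is almost complex.
\end{lemma}
\begin{proof}
By continuity it suffices to work over $z\ne\infty$, where we take $L=n(z)$. Then
$$
\Theta^{-1}d\Theta=D^{-1}\Big(n^{-1}\xi n+\mat0{dz}00\Big)D .
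$$
According to \eqref{eqn:4.4}, we can write
$$
n^{-1}\xi n=t\,(a\,\Xi_a+\mu b\,\Xi_b+\mu^{-1}c\,\Xi_c),
$$
where the matrix-valued one-forms $\Xi_a,\Xi_b,\Xi_c$ do not depend on $\lambda$.

To compute $\Xi_a$ and $\Xi_c$, consider a constant matrix $X'$ that preserves the line $r$ and acts on it by $-\alpha$. Put $z_g=g\cdot r$. Then $gX'g^{-1}$ acts on the line $z_g$ by $-\alpha$, so that for some constants $c_g$
$$
n(z)^{-1}gX'g^{-1}n(z)=
\mat{\alpha-c_g(z-z_g)}{2\alpha(z-z_g)-c_g(z-z_g)^2}{c_g}{-\alpha+c_g(z-z_g)}.
$$
The sum of these $2k$ matrices is zero. Hence $\sum c_g=0$ and $\sum c_g(z-z_g)=2k\alpha$. Dividing by $z-z_g$ and summing over $g$, we find that the first row of the resulting matrix is
$$
\Big(\alpha\sum_g\frac1{z-z_g},\ \ 2k\alpha\Big).
$$
The form $\Xi_a$ corresponds to $\alpha=1$, and $\Xi_c$ to $\alpha=0$. Thus the upper right entry of $\Xi_a$ is $2k\,dz$, and $\Xi_c$ is strictly lower triangular.

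Conjugation by $D$ divides the upper right entry by $\mu$ and multiplies the lower left entry by $\mu$. The upper right entry of $\Theta^{-1}d\Theta$ is therefore
$$
\mu^{-1}(1+2kta)\,dz+tb\,\Xi_b^{12}=\lambda^{-1}dz+tb\,\Xi_b^{12}.
$$
The diagonal entries are combinations of $a$ and $\mu b$. The lower left entry is a combination of $\mu a$, $\mu^2b$ and $c$. All these lie in $\lambda^{-1}\W^+$, and Lemma \ref{lemma:2.1} applies.
\end{proof}

We now set
$$
t=\frac1{2l},\qquad l\ \text{a large integer}.
$$
By \eqref{eqn:5.3}, $f_t$ is invariant under the subgroup $\Gamma_l$ of those $\gamma\in\pi_1(\Omega)$ with $\nu(\gamma)\equiv0\pmod l$. So it descends to a map $f$ on $\tilde\Omega/\Gamma_l$. This surface is $M_{k,l}$ with the $2k$ points over $\Gamma\cdot r$ removed. The cyclic covering $M_{k,l}\to\CP^1$ is totally branched at these points, so $M_{k,l}$ is connected and has genus $(k-1)(l-1)$. The group $\tilde\Gamma/\Gamma_l$, of order $2kl$, acts faithfully on $M_{k,l}$, and $f$ is equivariant by \eqref{eqn:5.3}.

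\subsection{The surface near the branch points}\label{sect:5.2}~

By equivariance it is enough to study the point $z=r$. We use the coordinate $\zeta=U^{-1}\cdot z$, which vanishes there, and the frame $L=Un(\zeta)$. Then
$$
\Theta^{-1}d\Theta=tY_t\frac{d\zeta}\zeta+\eta_t(\zeta)\,d\zeta ,
$$
where $\eta_t$ is holomorphic on a fixed disc about $0$, depends smoothly on $t$, and satisfies $\eta_0=\left(\begin{smallmatrix}0&\lambda^{-1}\\0&0\end{smallmatrix}\right)$. For small $t$, the operators $m+t\operatorname{ad}Y_t$, $m\geq1$, are invertible on matrices over $\W$, and their inverses have norm at most $2/m$. The Frobenius method therefore gives
$$
\Theta=E_t\,\zeta^{tY_t}P_t(\zeta),\qquad P_t(0)=1,
$$
on a fixed disc $|\zeta|\le\delta_0<1$. Here $P_t$ is holomorphic, and $E_t,P_t(\zeta)\in\Lambda$ are smooth in $t$. At $t=0$, the loop $E_0$ is that of Section \ref{sect:3}, and $P_0(\zeta)=\mathsf d^{-1}n(\zeta)\mathsf d$.

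The function $w=\zeta^{1/l}$ is a coordinate on the part of $M_{k,l}$ over this disc. In it,
\begin{equation}\label{eqn:5.4}
f(w)=G_t(w,w^l),\qquad\text{where}\quad G_t(w,\zeta):=\Sy\big(E_tw^{Y_t/2}P_t(\zeta)\big).
\end{equation}
Since $Y_t^2=1$, the map $G_t$ is single valued. It is smooth in $(t,w,\zeta)$ for $w\neq0$.

\begin{lemma}\label{lemma:5.2}
The map $f$ extends smoothly to $w=0$. As $l\to\infty$, it converges to $\kappa$ in $C^1$ on each disc $|w|\le\varrho<1$.
\end{lemma}
\begin{proof}
Write $V^{-1}Y_tV=\left(\begin{smallmatrix}a'&b'\\c'&-a'\end{smallmatrix}\right)$. By \eqref{eqn:3.2}, $\lambda b'$ is close in $\W^+$ to the constant $-\sqrt{2/3}$. It is therefore invertible in $\W^+$, and
$$
B_t:=V\mat10{(1-a')/b'}1\in\Lambda^+ .
$$
From $a'^2+b'c'=1$ we get $B_t^{-1}Y_tB_t=\left(\begin{smallmatrix}1&b'\\0&-1\end{smallmatrix}\right)$. Consequently
\begin{equation}\label{eqn:5.5}
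\begin{split}
E_tw^{Y_t/2}P_t(w^l)\,B_tw^{-\sigma/2}
={}&E_tB_t\mat1{\frac12b'(w-1)}01\\
&\cdot w^{\sigma/2}B_t^{-1}P_t(w^l)B_tw^{-\sigma/2}.
\end{split}
\end{equation}
Since $B_tw^{-\sigma/2}\in\Lambda^+$, applying $\Sy$ to the left hand side gives $f(w)$. Conjugation by $w^{\sigma/2}$ multiplies the off-diagonal entries by $w^{\pm1}$. So the second line of \eqref{eqn:5.5} is holomorphic at $w=0$, and it is $1+O(|w|^{l-1})$ uniformly in $l$. This proves the first assertion.

As $l\to\infty$, the holomorphic maps \eqref{eqn:5.5} converge locally uniformly on $|w|<1$, hence with derivatives. The limit is $E_0w^{Y_0/2}B_0w^{-\sigma/2}$, whose image under $\Sy$ is $\kappa(w)$.
\end{proof}

Thus $f$ is a smooth almost complex map on the closed surface $M_{k,l}$. The next lemma controls the necks, where the $l$ spheres meet a cap.

\begin{lemma}\label{lemma:5.3}
The map $G_0$ is an immersion at every point $(w,0)$ with $|w|=1$.
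\end{lemma}
\begin{proof}
By \eqref{eqn:3.3}, $G_0(e^{i\theta}w,\zeta)=\rho(\theta)G_0(w,\zeta)$, so we may take $w=1$. We have $G_0(w,0)=\kappa(w)$ and $G_0(1,\zeta)=f_0(U_0\cdot\zeta)$. Both maps are almost complex immersions, so their tangent planes at $f_0(r_0)$ are complex lines. The first contains the generator of $\rho$, by \eqref{eqn:3.5}. The second does not, by Lemma \ref{lemma:2.2}. Hence the two lines meet only in $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1.2}}\label{sect:5.3}~

Consider any sequence of points $x_l\in M_{k,l}$, with $l\to\infty$. After passing to a subsequence, their projections converge to some $z_\infty\in\CP^1$, and one of the following three cases occurs.

\vskip 1mm
{\bf (i) $z_\infty\notin\Gamma\cdot r_0$.} Choose a small closed disc $\Delta$ about $z_\infty$, and a branch of $f_t$ over it. By \eqref{eqn:5.3}, the part of $M_{k,l}$ over $\Delta$ can be identified with $\frac{2\pi}l\mathbb Z_l\times\Delta\subset\mathbf S^1\times\Delta$ in such a way that $f$ is the restriction of
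$$
(\theta,z)\longmapsto\rho(\theta)f_t(z).
$$
These maps converge in $C^1$ to the embedding of Lemma \ref{lemma:2.2}. For large $l$, therefore, $f$ is an injective immersion on the whole part of $M_{k,l}$ over $\Delta$. A subsequence of $f(x_l)$ converges to a point of $\rho(\mathbf S^1)f_0(z_\infty)$.

\vskip 1mm
In the remaining cases $z_\infty=g\cdot r_0$ for some $g\in\Gamma$. Using a fixed lift of $g$ in \eqref{eqn:5.3}, we transport the coordinate $w$ to this branch point. We may assume that $w(x_l)\to w_\infty$, where $|w_\infty|\le1$.

\vskip 1mm
{\bf (ii) $|w_\infty|<1$.} By Lemma \ref{lemma:5.2}, $f(x_l)\to\iota_g\kappa(w_\infty)$. For large $l$, the map $f$ is an injective immersion on a fixed neighbourhood of $w_\infty$.

\vskip 1mm
{\bf (iii) $|w_\infty|=1$.} Here $(w,w^l)(x_l)\to(w_\infty,0)$, so again $f(x_l)\to\iota_g\kappa(w_\infty)$ by \eqref{eqn:5.4}. By Lemma \ref{lemma:5.3}, for small $t$ the map $G_t$ is an injective immersion on a fixed neighbourhood of $(w_\infty,0)$. The map $w\mapsto(w,w^l)$ is an injective immersion too. Hence so is $f$, on the set of points for which $(w,w^l)$ lies in that neighbourhood.

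\vskip 1mm
In all three cases $df\ne0$ at $x_l$ for large $l$. As the sequence was arbitrary, $f$ is an immersion for all large $l$.

Suppose that, for infinitely many $l$, there are points $x_l\ne x_l'$ with $f(x_l)=f(x_l')$. Pass to a subsequence along which each of the two sequences falls into one of the three cases. By Lemmas \ref{lemma:2.2} and \ref{lemma:3.1} and the injectivity of $\kappa$, the common limit of $f(x_l)$ and $f(x_l')$ determines the case and the point $z_\infty$. In cases (ii) and (iii) it also determines $w_\infty$. So for large $l$ both points lie in a set on which $f$ is injective, a contradiction. Thus $f$ is an embedding for all large $l$. Its image is invariant under the $2kl$ isometries given by \eqref{eqn:5.3}.

The three cases show that every limit point of the surfaces lies in
$$
\rho(\mathbf S^1)f_0(\CP^1)\ \cup\ \bigcup_{g\in\Gamma}\mathcal C_g .
$$
The descriptions of $f$ in (i) and (ii) show that a dense subset of this compact set consists of limits of points of $f(M_{k,l})$. This proves assertion (2).

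It remains to prove (1). Clearly $r=\tan(\varphi(t)/2)\to r_0$. Fix $\delta<\delta_0$ and remove from $\CP^1$ the disc $|\zeta|<\delta$ and its images under $\Gamma$. By (i), the area of the part of $M_{k,l}$ over the remaining domain, divided by $l$, tends to $6\pi-O(\delta^2)$. Over a removed disc, the part $|w|\le\frac12$ has bounded area by Lemma \ref{lemma:5.2}. For $|w|\ge\frac12$, formula \eqref{eqn:5.4} gives $|df|\le c_1(1+|d\zeta/dw|)$, so this part has area at most $c_2(1+l\delta^2)$. The constants $c_1,c_2$ are independent of $l$ and $\delta$. Letting first $l\to\infty$ and then $\delta\to0$, we obtain $\operatorname{Area}(f(M_{k,l}))/l\to6\pi$.

The proof of Theorem \ref{thm:1.2} is complete.\qed

\subsection{Proofs of Theorem \ref{thm:1.1} and Corollary \ref{cor:1.1}}\label{sect:5.4}~

Theorem \ref{thm:1.1} follows by taking $k=2$ and $l=\mathrm g+1$.

Next fix $m\geq1$, and let $\mathrm g$ be a large multiple of $m!$. For $k=2,\dots,m+1$ put $l=1+\mathrm g/(k-1)$. Each surface $f(M_{k,l})$ has genus $\mathrm g$, and its area divided by $\mathrm g$ tends to $6\pi/(k-1)$ as $\mathrm g\to\infty$. For large $\mathrm g$ these $m$ surfaces have different areas, so they are pairwise non-congruent. Finally, the cone over an almost complex surface of a strict NK six-manifold is associative in the $G_2$-cone over that manifold. The last assertion of Corollary \ref{cor:1.1} therefore follows from Theorem \ref{thm:1.1}.\qed

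%========================================
\end{document}
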